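\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Distances, paths and cycles in even dimensions\\ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $Q$ a nondegenerate quadratic form on
$\Fp^{2m}$. Pham, Shen, Tran and Xue showed that more than $p^m$ points
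determine $\gg p/\log^2p$ distances. We prove that the exponent $m$
governs paths of every length: for fixed $k$, a set $E$ with
$|E|/(p^m\log^3p)\to\infty$ realizes $(1-o(1))p^k$ of the vectors
\[
 \bigl(Q(x_0-x_1),\ldots,Q(x_{k-1}-x_k)\bigr),\qquad x_0,\ldots,x_k\in E.
\]
For cycles of length $k\ge4$ we obtain the same conclusion above the
exponent $m+\frac1{k-1}$. Both exponents are optimal for every $m$ and
$Q$. For a tree with $\lambda$ leaves we obtain the exponent
$m+\frac{\lambda-2}{4(\lambda+1)}$, which is always below the exponent
$m+\frac14$ known for pinned distances. The main tool is a variance
estimate for lines in $\Fp^3$.
\end{abstract}

\section{Introduction}

By the theorem of Guth and Katz \cite{GK}, $N$ points in the real plane
determine $\gg N/\log N$ distances. Rudnev \cite{Hinges} and Passant
\cite{Passant} extended this from one distance to the sequence of
distances along a path. Over $\Fp$, a graph with $k$ edges has at most
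$p^k$ vectors of edge lengths, and the question is how large a set must
be to realize nearly all of them. We find the exact exponent for paths,
and for cycles of length at least four, in every even dimension.

\subsection{Distance configurations and previous results}

Throughout, $p$ is an odd prime, $m\ge1$, and $Q$ is a nondegenerate
quadratic form on $\Fp^{2m}$. It is \emph{split} if its Witt index is $m$.
For a graph $H$ with $k$ edges and a set $E\subseteq\Fp^{2m}$, put
\[
 \Delta_Q^H(E)=\bigl\{(Q(x_u-x_v))_{uv\text{ an edge of }H}:
 x_v\in E\text{ for every vertex }v\bigr\}\subseteq\Fp^k .
\]
A single edge gives the distance set $\Delta_Q(E)$. Implied constants
never depend on $p$, $m$, $Q$ or $E$.

The Erd\H{o}s--Falconer conjecture predicts that $|\Delta_Q(E)|\gg p$
once $|E|\ge p^{m+\varepsilon}$. Iosevich and Rudnev \cite{IR} obtained
the exponent $m+\frac12$, and Bennett, Chapman, Covert, Hart, Iosevich
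and Pakianathan \cite{Paths} extended it to paths. Cycles in still larger
sets were counted in \cite{IJM}. In the plane, Murphy, Petridis, Pham,
Rudnev and Stevens \cite{MPPRS} reached the exponent $5/4$ for pinned
distances, and the same exponent was obtained for trees in \cite{PST}.
Pham, Shen and Xue \cite{PSX} proved the pinned exponent $m+\frac14$ in
dimension $2m$. Congruence classes, which we do not treat, are studied in
\cite{Congruence}.

The closest earlier result is due to Pham, Shen, Tran and Xue
\cite[Theorem~1.1 and Remark~1.2]{PSTX}. With
$L_E=\log(2+p^{m+1}/|E|)$, they proved for $|E|>p^m$ that
\begin{equation}\label{eq:old}
 |\Delta_Q(E)|\gg\min\Bigl\{\frac p{L_E},\frac{|E|}{p^{m-1}L_E^2}\Bigr\},
 \qquad\text{and}\qquad
 |\Delta_Q(E)|\gg\frac p{L_E}\ \text{ if $Q$ is not split.}
\end{equation}
This reaches the exponent $m$ for a single edge, at the cost of a
logarithmic factor in the number of distances.

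\subsection{Main distance theorems}

\begin{theorem}\label{thm:main}
Let $H$ be a tree or a cycle with $k\ge1$ edges, other than a triangle, and put
\[
 \gamma(H)=\begin{cases}
 \dfrac{\lambda-2}{4(\lambda+1)}&\text{if $H$ is a tree with $\lambda$ leaves},\\[8pt]
 \dfrac1{k-1}&\text{if $H$ is a cycle}.
 \end{cases}
\]
For every $\varepsilon>0$ there is $c=c(H,\varepsilon)>0$ such that every
$E\subseteq\Fp^{2m}$ with $|E|\ge p^{m+\gamma(H)+\varepsilon}$ satisfies
\[
 |\Delta_Q^H(E)|=\bigl(1-O_{H,\varepsilon}(p^{-c})\bigr)p^k .
\]
If $H$ is a path (so that $\gamma(H)=0$) or a cycle, then for every $m$
and $Q$ no exponent smaller than $m+\gamma(H)$ forces even
$|\Delta_Q^H(E)|\gg p^k$.
\end{theorem}

For the path $P_k$ with $k$ edges we have explicit bounds, uniform in $k$.

\begin{theorem}\label{thm:paths}
Let $\kappa=2$ if $Q$ is split and $\kappa=1$ otherwise. There is an
absolute constant $C$ such that, for $p^m<|E|\le p^{m+1}$,
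\begin{equation}\label{eq:edge}
 |\Delta_Q(E)|\ge\frac{p}{1+Cp^mL_E^{\kappa}/|E|}.
\end{equation}
If also $|E|\ge Cp^m\log p$, then for every $k\ge1$
\begin{equation}\label{eq:path}
 |\Delta_Q^{P_k}(E)|\ge
 \Bigl(\frac{p}{1+Cp^m(\log p)^{\kappa+1}/|E|}\Bigr)^k .
\end{equation}
\end{theorem}

The bound \eqref{eq:edge} implies \eqref{eq:old}, with $p$ in place of
$p/L_E$ in the minimum. (For $|E|>p^{m+1}$, pass to a subset.)

\begin{remark}
We do not claim that $\gamma(H)$ is optimal for trees with three or more
leaves. For a star, $|\Delta_Q^H(E)|$ is at most $|E|$ times the
$\lambda$th power of the size of the largest pinned distance set. The
exponent $m$ for all stars would therefore give a pin with $p^{1-o(1)}$
distances in every set of size $p^{m+\varepsilon}$. We have not proved
this, and we do not lower the pinned exponent $m+\frac14$ itself.
\end{remark}

\subsection{The main incidence tool}

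For a family $\LL$ of distinct lines in $\Fp^3$, let $r_\LL(u)$ be the
number of its lines through $u$, and let $R_j(\LL)$ be the number of
points with $r_\LL(u)\ge j$. Write $\ord_\ell F$ for the multiplicity of a
polynomial $F$ at a generic point of $\ell$. We call $\LL$
\emph{$s$-spread} if
\[
 \sum_{\ell\in\LL}\ord_\ell F\le s\deg F
 \qquad\text{for every nonzero }F\in\overline{\mathbb F}_p[x,y,z].
\]
In particular, no plane then contains more than $s$ of the lines.

\begin{theorem}\label{thm:variance}
Let $\LL$ be an $s$-spread family of $n\ge1$ lines in $\Fp^3$, where
$s\ge\max\{p,\sqrt n\}$. Then
\[
 \sum_{u\in\Fp^3:\ r_\LL(u)\le s}\Bigl(r_\LL(u)-\frac n{p^2}\Bigr)^2
 \ll ns\log\Bigl(2+\frac{s}{\max\{1,n/p^2\}}\Bigr).
\]
\end{theorem}

\subsection{Background and main ideas}

As in \cite{PSTX}, we pass to a planar set $A$ by the extraction theorem
of \cite{PSX}, and we turn the pairs in $A^2$ into lines by the
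Elekes--Sharir construction \cite{ES}. Two copies of $H$ with the same
nonzero edge lengths then form a homomorphic image of $H$ in a graph on $A^2$ that
records which lines meet. This viewpoint underlies \cite{Hinges,Passant}.
We study the spectrum of its adjacency matrix $\Psi$.

Theorem~\ref{thm:variance} shows that all eigenvalues of $\Psi$ except the
largest are $O(|A|\log^2p)$, which settles paths. For cycles we also bound
the sum of the absolute cubes of the eigenvalues, by counting congruent
triangles. For trees we interpolate the spectral bound with a bound for
the row sums. The latter combines the bisector argument of \cite{MPPRS}
with Lewko's incidence theorem \cite{Lewko}.

Rich-point estimates say nothing about fluctuations of $r_\LL$ that are
smaller than its mean. We control these by the method of multiplicities
of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, with a multiplicity that
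varies from point to point, as in work on joints \cite{YZ}. Vanishing to
order $e$ on all of $\Fp^3$ costs degree $ep$, exactly the number of zeros
forced on each line. A perturbation of the orders with mean zero changes
the degree only to second order, but changes the number of zeros on a
biased line to first order. Points far above the mean need the rich-point
theorem of \cite{PSTX}. That theorem assumes $n<p^2/6$, and sampling down
to this size loses too much. We therefore rerun the induction of
\cite[Section~8]{PSTX}, quoting its algebraic steps, with different
degrees and a different estimate for the planes.

Section~\ref{sec:prelim} lists the results we quote.
Theorem~\ref{thm:variance} is proved in Sections~\ref{sec:moderate}
and~\ref{sec:rich}. Section~\ref{sec:matrix} estimates $\Psi$,
Section~\ref{sec:plane} treats planar configurations, and
Section~\ref{sec:even} deduces the main theorems.

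\section{Preliminaries}\label{sec:prelim}

\subsection{Incidence theorems}

We write $I(X,\LL)$ for the number of point--line incidences.

\begin{lemma}[{\cite[Theorem~1]{Lewko}}]\label{lem:ST}
For points $X$ and lines $\LL$ in $\Fp^2$,
\[
 I(X,\LL)\ll(|X||\LL|)^{2/3}+|X|+|\LL|+|X||\LL|/p .
\]
Hence, if $j\ge C\max\{1,|X|/p\}$ with $C$ large, then
$O(|X|^2/j^3+|X|/j)$ lines contain at least $j$ points of $X$.
\end{lemma}

\begin{lemma}[{\cite[Corollary~1.6]{PSTX}}]\label{lem:small}
If $\LL$ consists of $n<p^2/6$ lines in $\Fp^3$, at most $s$ in any plane,
then $I(X,\LL)\ll|X|^{1/2}(n^{3/2}+ns)^{1/2}+|X|+n$ for all
$X\subseteq\Fp^3$.
\end{lemma}

The next lemma is Rudnev's bound for restricted incidences
\cite[Theorem~3*]{Rudnev}, in the form given in \cite[Section~3.5]{MPPRS}.

\begin{lemma}\label{lem:rudnev}
Take $n\ll p^2$ points and $n$ planes in three-space over a field of
characteristic $p$, and let $\mu\ge1$. Call a line heavy if it contains
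more than $\mu$ of the points or lies in more than $\mu$ of the planes.
There are $O(n^{3/2}+\mu n)$ incident pairs $(P,\Pi)$ such that no heavy
line in $\Pi$ passes through $P$.
\end{lemma}

Parseval's identity gives, for $X\subseteq\Fp^3$ and with $\Pi$ running
over all affine planes of $\Fp^3$,
\begin{equation}\label{eq:planes}
 \sum_\Pi\bigl(|X\cap\Pi|-|X|/p\bigr)^2\le p^2|X| .
\end{equation}

\subsection{Polynomial estimates}

A Hasse derivative of order $i$ lowers the multiplicity at a point by at
most $i$. For a nonzero polynomial $F$ in two variables and a finite set
$S$, the Schwartz--Zippel lemma with multiplicities states that
\begin{equation}\label{eq:SZ}
 \sum_{u\in S\times S}\ord_uF\le|S|\deg F .
\end{equation}
Both facts are in \cite[Section~2]{DKSS}.

In generic affine coordinates over $\overline{\mathbb F}_p$, each line of a
given finite family is $\ell(t)=(t,at+b,ct+f)$. Its \emph{direction} is
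$(a,c)$ and its \emph{lift} is $(\ell(t),a,c)$. Call a nonzero polynomial
$P(x,y,z,a,c)$ \emph{$(d,e)$-adapted} to a point set $X$ if it has degree
at most $d$ in $(x,y,z)$ and at most $e$ in $(a,c)$, and $\tau^e$ divides
$P(u+\tau(1,a,c),a,c)$ for every $u\in X$. Each point imposes at most
\begin{equation}\label{eq:count}
 \sum_{i<e}\binom{e+i+2}2\le4e\binom{e+2}2
\end{equation}
linear conditions on $\binom{d+3}3\binom{e+2}2$ coefficients. Thus an
adapted polynomial exists when $d^3\ge24e|X|$.

\begin{lemma}\label{lem:structure}
Fix a finite nonempty point set $X$, a family of $n$ lines as above, and a
set of selected incidences between them. Let $d\ge1$ and $e\ge20$ be
integers with $d+e<p$.
\begin{enumerate}
\item Suppose that $d^3\ge24e|X|$, that every point has a selected
incidence, and that every line has more than $1+2d/(e-1)$ of them. Then at some
point all selected directions lie on a curve of degree less than $2e$.
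\item Suppose that a polynomial $(d,e)$-adapted to $X$ vanishes on all the
lifts, and that at each point the selected directions are smooth points of
a reduced curve of degree at most $e$. Then there are a family
$\mathcal E$ of at most $96d^2(e+1)^2$ lines, disjoint families $\LL_\Pi$
contained in planes $\Pi$, and sets $X_\Pi\subseteq X\cap\Pi$ with
$\sum_\Pi|X_\Pi|\le e|X|$, such that the number of selected incidences on
lines outside $\mathcal E$ is at most
\[
 \sum_\Pi I(X_\Pi,\LL_\Pi)+O\bigl(n(1+d/e)+e^2|X|\bigr).
\]
\end{enumerate}
\end{lemma}

Part (i) is \cite[Proposition~4.2]{PSTX} with radial order $e$, in view of
\eqref{eq:count}. Part (ii) is \cite[Theorem~7.2]{PSTX} with $m_0=m_1=e$.
The flexes allowed there number $O(e^2|X|)$ by \cite[Lemma~5.4]{PSTX}.

\section{Points of moderate multiplicity}\label{sec:moderate}

We first bound the variance on the points whose multiplicity is at most a
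constant multiple of the mean.

\begin{proposition}\label{prop:moderate}
Let $\LL$ be an $s$-spread family of $n\ge1$ lines in $\Fp^3$. Put
$r=r_\LL$ and $\bar r=n/p^2$. For every $C\ge1$,
\[
 W:=\sum_{u:\ r(u)\le C\bar r}(r(u)-\bar r)^2\le14\,Cns .
\]
\end{proposition}

\begin{proof}
Let $\phi:\Fp^3\to[-1,1]$ have mean zero, and let $\alpha$ be the mean of
$\phi^2$. The mean of $(1+\phi)^3$ is at most $1+4\alpha$. For a positive
integer $e$, put
\[
 e_u=\lceil e(1+\phi(u))\rceil,\qquad
 d=\Bigl\lceil\Bigl(\sum_u(e_u+1)^3\Bigr)^{1/3}\Bigr\rceil .
\]
Then $\binom{d+3}3>\sum_u\binom{e_u+2}3$, so some nonzero $F$ of degree at
most $d$ has multiplicity at least $e_u$ at every $u\in\Fp^3$. Moreover,
$\lim_{e\to\infty}d/e\le p(1+4\alpha/3)$.

For $\ell\in\LL$, some Hasse derivative of $F$ of order $\ord_\ell F$ does
not vanish identically on $\ell$. Counting its zeros at the $p$ rational
points of $\ell$ gives
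\[
 \sum_{u\in\ell}e_u\le d+p\ord_\ell F .
\]
We sum over $\ell$, use that $\LL$ is $s$-spread, divide by $e$, and let
$e\to\infty$. The result is
$np+\sum_ur(u)\phi(u)\le(n+ps)\,p\,(1+4\alpha/3)$. Since $\alpha\le1$,
\begin{equation}\label{eq:test}
 \sum_ur(u)\phi(u)\le\tfrac43\alpha np+\tfrac73p^2s .
\end{equation}

Let $\psi=r-\bar r$ where $r\le C\bar r$, and $\psi=0$ elsewhere. Let
$\bar\psi$ be its mean, and take $\phi=(\psi-\bar\psi)/(2C\bar r)$. As
$\bar r$ is the mean of $r$, the left side of \eqref{eq:test} equals
$W/(2C\bar r)$. Also $\alpha\le W/(4C^2\bar r^2p^3)$ and $np=\bar rp^3$,
so the first term on the right is at most $W/(3C\bar r)$. Therefore
$W\le14C\bar rp^2s=14Cns$.
\end{proof}

\section{Rich points and the proof of the variance estimate}\label{sec:rich}

In the next two statements, $\LL$ is a family of $n$ lines in $\Fp^3$ with
at most $s$ in any plane, and $s\ge\max\{p,\sqrt n\}$. We begin with a
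preliminary bound.

\begin{lemma}\label{lem:weak}
There is an absolute constant $C$ such that
$R_j(\LL)\le Cn(s+n/p)/j^2$ whenever $C\max\{1,n/p^2\}\le j\le s$.
\end{lemma}

\begin{proof}
We may assume $n\ge j$, so that $ns/j^2\ge1$. The claim is then trivial for
bounded $p$. Colour the lines independently and uniformly with
$q=\lceil36n/p^2\rceil\ll p^2$ colours. A binomial variable $Z$ satisfies
$\Pr(Z\ge t)\le2^{-t}$ for $t\ge6\,\mathbb EZ$. Hence, for large $p$, there
is a colouring in which each class has fewer than $p^2/6$ lines, with at
most $6s/q+p$ in any plane. Let $X$ be the set of points on at least $j$
lines. Applying Lemma~\ref{lem:small} to each class and summing by
Cauchy--Schwarz, we get
\[
 j|X|\ll|X|^{1/2}\bigl(n(qp+s)\bigr)^{1/2}+q|X|+n .
\]
For large $C$ the term $q|X|$ can be absorbed. The claim follows because
$qp\ll s+n/p$ and $n/j\le ns/j^2$.
\end{proof}

\begin{proposition}\label{prop:rich}
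There are absolute constants $C_0,D$ such that $R_j(\LL)\le Dns/j^2$ for
every integer $j$ with $C_0\max\{1,n/p^2\}\le j\le s$.
\end{proposition}

\begin{proof}
Choose constants $B$, $C_0$, $D$ in this order, each large in terms of the
earlier ones. Implied constants do not depend on them. We fix $s$ and use
induction on $n$. We may assume $R_j(\LL)>0$, so $j\le n$ and $j\le2p^2$.
Put
\[
 M=\lceil Dns/j^2\rceil\le2Dns/j^2,\qquad
 e=\Bigl\lfloor\frac{B\sqrt{nj}}{Ds}\Bigr\rfloor,\qquad
 d=\lceil3(Me)^{1/3}\rceil .
\]
If $e<100$, then $n/p\le\sqrt{nj}\le100Ds/B$, and Lemma~\ref{lem:weak}
gives the claim. So let $e\ge100$. Using $n\le s^2$, we find
\begin{equation}\label{eq:parameters}
 d\ll B^{1/3}\sqrt{n/j},\qquad e\le\frac{B\sqrt j}{D},\qquad
 de\ll\frac{B^{4/3}\sqrt n}{D},\qquad \frac{nd}e\ll B^{-2/3}Mj .
\end{equation}
As $n/j\le p^2/C_0$ and $j\le2p^2$, it follows that $d+e<p$.

Suppose that $R_j(\LL)\ge M$. Take a set $X$ of $M$ such points and select
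$j$ incidences at each. Put $T=1+5d/e$. Delete, for as long as possible,
lines with at most $T$ selected incidences and points with fewer than $j/2$.
If incidences survive, Lemma~\ref{lem:structure}(i), with
$\lfloor e/2\rfloor$ in place of $e$, gives a point whose surviving
directions lie on a reduced curve of degree at most $e$. Set this point
aside with its surviving incidences and its curve, and resume the deletions. In the
end at least $Mj/2-nT$ incidences have been set aside.

From these, discard the at most $e^2M$ incidences whose direction is
singular on its curve, and then the lines left with at most $T$ incidences.
A polynomial $(d,e)$-adapted to $X$ exists. It vanishes on the lift of each
remaining line because $eT>d$. Lemma~\ref{lem:structure}(ii) now gives
\begin{equation}\label{eq:assembly}
 \frac{Mj}2\le I_{\mathcal E}+\sum_\Pi I(X_\Pi,\LL_\Pi)
 +O\bigl(n(1+d/e)+e^2M\bigr),
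\end{equation}
where $I_{\mathcal E}$ counts the selected incidences on $\mathcal E$.

By \eqref{eq:parameters}, $|\mathcal E|\le n/512$ and
$j\ge(100D/B)^2\ge8C_0$. So the induction hypothesis applies to
$\mathcal E$ and $\lceil j/8\rceil$, and gives
$R_{\lceil j/8\rceil}(\mathcal E)\le M/8$. Thus $I_{\mathcal E}\le Mj/4$.

Planes with $|\LL_\Pi|\le1$ contribute at most $eM$ to
\eqref{eq:assembly}. The others are defined over $\Fp$ in the original
coordinates. Since $\sum|\LL_\Pi|^2\le sn$, Lemma~\ref{lem:ST} and
H\"older's inequality bound their contribution by a constant times
\[
 (eM)^{2/3}(sn)^{1/3}+eM+n+\frac1p\sum_\Pi|X\cap\Pi||\LL_\Pi| .
\]
By \eqref{eq:planes} and Cauchy--Schwarz, the last term is at most
$Mn/p^2+\sqrt{Msn}$. Now use \eqref{eq:parameters} together with
$sn\le Mj^2/D$, $n\le Mj/D$ and $n/p^2\le j/C_0$. After division by $Mj$,
\eqref{eq:assembly} becomes
\[
 \tfrac14\ll B^{-2/3}+C_0^{-1}+B^2D^{-1/2},
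\]
which contradicts the choice of constants. Hence
$R_j(\LL)\le M-1\le Dns/j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Put $\bar r=n/p^2$ and $j_0=C_0\max\{1,\bar r\}$. If $\bar r\ge1$, the
points with $r_\LL\le j_0$ contribute $O(ns)$ by
Proposition~\ref{prop:moderate}. If $\bar r<1$, they contribute at most
$C_0np+p^3\bar r^2\ll ns$. By Proposition~\ref{prop:rich}, each dyadic
range of multiplicities between $j_0$ and $s$ contributes $O(ns)$.
\end{proof}

\section{The distance matrix of a planar set}\label{sec:matrix}

In this section and the next, $m=1$. After rescaling $Q$ and changing
coordinates, $Q(x)=x_1^2-\delta x_2^2$ with $\delta\ne0$. Choose
$\omega\in\mathbb F_{p^2}$ with $\omega^2=\delta$ and put
$x_\pm=x_1\pm\omega x_2$, so that $Q(x)=x_+x_-$.

An affine isometry is \emph{direct} or \emph{reverse} according as its
determinant is $1$ or $-1$. Reverse isometries exchange the two isotropic
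directions. The group $\operatorname{SO}(Q)$ has order $p'$, where $p'=p-1$
if $Q$ is split and $p'=p+1$ otherwise. It acts freely on nonzero vectors,
and transitively on $\{Q=t\}$ for each $t\ne0$.

For $A\subseteq\Fp^2$, let $A_\pm=\{a_\pm:a\in A\}$, and let $M_\pm$ be the
size of the largest fibre of $a\mapsto a_\pm$ on $A$. Call $A$
\emph{regular} if $M_-|A_-|\le2|A|$. Since $M_+\le|A_-|$, a regular set has
$M_+M_-\le2|A|$. If $Q$ is not split, then $M_\pm=1$ and every set is
regular. In the split case we use the dyadic selection of
\cite[Section~9.4]{PSTX}.

\begin{lemma}\label{lem:regular}
Every nonempty $A_0\subseteq\Fp^2$ has a regular subset $A$ with
$|A|\gg|A_0|/\log(2p^2/|A_0|)$.
\end{lemma}

\begin{proof}
Let $Q$ be split. The fibres of $a\mapsto a_-$ smaller than $|A_0|/(2p)$
hold at most half of $A_0$. The others fall into $O(\log(2p^2/|A_0|))$
classes, within which the sizes differ by a factor of at most two. Take
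the class with the most points.
\end{proof}

From now on $A$ is regular, $N=|A|\ge p$, and $K=N/p$. Call distinct pairs
$(a,b),(a',b')\in A^2$ \emph{adjacent} if a reverse isometry sends $a$ to
$b$ and $a'$ to $b'$. Such an isometry is unique. Let $\Psi$ be the
adjacency matrix. Distinct pairs with $Q(a-a')=Q(b-b')\ne0$ are adjacent.
Any other neighbour of $(a,b)$ has $a'_\pm=a_\pm$ and $b'_\mp=b_\mp$ for one
choice of sign. We call these neighbours \emph{isotropic}; there are at
most $2M_+M_-\le4N$ of them.

\subsection{The spectrum}

Put $\bar a=(a_1,-a_2)$ and $J(x_1,x_2)=(\delta x_2,x_1)$. For
$(a,b)\in A^2$ define the line
\[
 \ell_{a,b}=\Bigl\{\Bigl(\frac{\bar a+b}2+\frac t2J(b-\bar a),\,t\Bigr):
 t\in\Fp\Bigr\}\subset\Fp^3 .
\]
With $\tau=(1+\omega t)/2$, a point $(z,t)$ lies on it exactly when
\begin{equation}\label{eq:line}
 z_+=(1-\tau)a_-+\tau b_+,\qquad z_-=\tau a_++(1-\tau)b_- .
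\end{equation}
The values at $\tau=0,1$ determine $a$ and $b$, so the lines are distinct.
For $\tau\ne0,1$, \eqref{eq:line} says that $b=h(a)$ for a reverse isometry
$h$ determined by $(z,t)$. The $p'-1$ admissible values of $t$ give distinct
linear parts. Thus these points parametrize all reverse isometries except
the maps $x\mapsto\bar x+v$.

\begin{lemma}\label{lem:spread}
The family $\{\ell_{a,b}:a,b\in A\}$ is $4N$-spread.
\end{lemma}

\begin{proof}
Let $F(z_+,z_-,\tau)\ne0$. No line lies in the plane $\tau=0$, so we may
assume $\tau\nmid F$. The line $\ell_{a,b}$ passes through $u=(a_-,b_-,0)$
in the direction $(b_+-a_-,a_+-b_-,1)$. For fixed $u$, the first two entries
of these directions lie in a set of size at most $2M_-$. The lowest
homogeneous part of $F$ at $u$ has degree $\ord_uF$, and it has multiplicity
at least $\ord_\ell F$ at the direction of each line $\ell\ni u$. By
\eqref{eq:SZ}, $\sum_{\ell\ni u}\ord_\ell F\le2M_-\ord_uF$. Applying
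\eqref{eq:SZ} to $F|_{\tau=0}$ gives $\sum_u\ord_uF\le|A_-|\deg F$. The
total is at most $2M_-|A_-|\deg F\le4N\deg F$.
\end{proof}

For $w:A^2\to\mathbb R$ and an isometry $h$, put
\[
 r_w(h)=\sum_{h(a)=b}w(a,b),\qquad
 V(w)=\sum_{h\text{ reverse}}\Bigl(r_w(h)-p^{-2}\sum w\Bigr)^2 .
\]
Let $\one$ be the all-ones vector and $\mathbf J$ the all-ones matrix.

\begin{proposition}\label{prop:spectrum}
All eigenvalues of $\Psi$ are at least $-p'$, and
\begin{gather}
 \|\Psi-\mathbf J/p\|_{2\to2}\ll N\log^2p,\label{eq:gap}\\
 V(\one)\ll N^3\log(2p^2/N),\qquad
 \langle\Psi\one,\one\rangle=N^4/p+O\bigl(N^3\log(2p^2/N)\bigr).
 \label{eq:energy}
\end{gather}
\end{proposition}

\begin{proof}
There are $p'p^2$ reverse isometries, and $p'$ of them send a given point to
another given point. Expanding $\sum_hr_w(h)^2$ therefore gives
\begin{equation}\label{eq:identity}
 \langle\Psi w,w\rangle=\frac{p'}{p^2}\Bigl(\sum w\Bigr)^2-p'\|w\|_2^2+V(w).
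\end{equation}
This proves the lower bound for the eigenvalues.

Let $w$ be the indicator of a set of $n$ pairs, so that $r_w\le N$. Each pair
is matched by exactly one map $x\mapsto\bar x+v$, so these maps contribute at
most $Nn$ to $V(w)$. To the other reverse isometries we apply
Theorem~\ref{thm:variance} with $s=4N$, as Lemma~\ref{lem:spread} permits.
This gives $V(w)\ll Nn\log p$, and for $n=N^2$ it gives the stated bound for
$V(\one)$.

Next let $w\ge0$ have values $w_1\ge w_2\ge\cdots$. Since $V^{1/2}$ is a
seminorm, writing $w=\int_0^\infty1_{\{w>y\}}\,dy$ yields
\[
 V(w)^{1/2}\ll(N\log p)^{1/2}\sum_{i\le N^2}w_i\bigl(\sqrt i-\sqrt{i-1}\bigr)
 \ll N^{1/2}(\log p)\|w\|_2 .
\]
The same bound holds for signed $w$, by separating positive and negative
parts. Finally $p'\le2N$ and $|p'/p^2-1/p|N^2\le N$, so \eqref{eq:identity}
gives the remaining claims.
\end{proof}

\subsection{The third moment}

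\begin{proposition}\label{prop:third}
Suppose that $p\log p\le N\le p^{3/2}$ and $M_+|A_+|\ll N\log p$. Then the
eigenvalues $\zeta_i$ of $\Psi$ satisfy $\sum_i|\zeta_i|^3\ll N^4\log^6p$.
\end{proposition}

\begin{proof}
As $\zeta_i\ge-p'$, we have
$\sum|\zeta_i|^3\le\tr\Psi^3+2p'\tr\Psi^2$. By \eqref{eq:energy},
$\tr\Psi^2=\langle\Psi\one,\one\rangle\ll N^4/p$. It remains to count triples
of mutually adjacent pairs $(a_i,b_i)$.

At most $16N^4$ triples have only isotropic adjacencies. In any other
triple we have, say, $Q(a_1-a_2)\ne0$. The distances from $b_3$ to $b_1$ and
$b_2$ determine $b_3$ up to reflection in the line $b_1b_2$. So one isometry
sends every $a_i$ to $b_i$. Write $r=r_\one$, and let $G_*$ be the set of
direct isometries that map two points of $A$ at nonzero distance into $A$.
Then
\[
 \tr\Psi^3\le16N^4+\sum_{h\text{ reverse}}r(h)^3+\sum_{g\in G_*}r(g)^3 .
\]
Since $r\le N$, the first sum is $O(p^3K^6+NV(\one))=O(N^4\log p)$.

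For a linear isometry $\theta$, expand $r(x\mapsto\theta x+v)$ in a Fourier
series in $v$, using the bilinear form of $Q$. The coefficient at $\xi$ has
modulus $p^{-2}|\widehat A(\xi)\widehat A(\theta^{-1}\xi)|$, where
$\widehat A$ is the unnormalized transform of $1_A$. Let $r^\circ$ be the
part of the series with $Q(\xi)\ne0$. Each coset of $\operatorname{SO}(Q)$
contains exactly one map sending $\xi'$ to $\xi$ when $Q(\xi)=Q(\xi')\ne0$.
By Parseval's identity,
\[
 \sum_{g\text{ direct}}r^\circ(g)^2
 =\frac1{p^2}\sum_{Q(\xi)=Q(\xi')\ne0}|\widehat A(\xi)|^2|\widehat A(\xi')|^2
 =\sum_{h\text{ reverse}}r^\circ(h)^2\le V(\one).
\]
If $Q$ is not split, then $r=r^\circ+K^2$. If $Q$ is split, then
$r=r^\circ+r_++r_--K^2$, where $r_\pm$ is the average of $r$ over $v_\mp$.
In both cases $|r^\circ|\le2N$, so $\sum_g|r^\circ(g)|^3\ll N^4\log p$.

Only $r_\pm$ in the split case remain. Suppose that $g\in G_*$ acts on the
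first coordinate by $x_+\mapsto\rho x_++v_+$. The graph of this map contains
$j$ points of $A_+\times A_+$, where $2\le j\le|A_+|$, and
$r_+(g)\le M_+^2j/p$. Each graph arises from at most $p$ isometries. Over
the graphs with $j\ge2$ we have $\sum j^2\le2|A_+|^4$. We use this for
$j\ll1+|A_+|^2/p$, and Lemma~\ref{lem:ST} for larger $j$, to get
$\sum j^3\ll|A_+|^6/p+|A_+|^4\log p$. Since $M_+\le p$,
\[
 \sum_{g\in G_*}r_+(g)^3\ll\frac{(M_+|A_+|)^6}{p^3}+(M_+|A_+|)^4\log p
 \ll N^4\log^6p .
\]
The same argument bounds the sum of $r_-^3$.
\end{proof}

\subsection{Row sums}

Put $\nu_x(t)=|\{y\in A:Q(x-y)=t\}|$. The treatment of bisectors in the next
proof follows \cite{MPPRS}. We give the details because we need every binary
form, and because the last step uses Lemma~\ref{lem:ST}.

\begin{proposition}\label{prop:rows}
Suppose that $p$ is large and $p\log p\le N\le p^{5/4}$. Put
$\beta=N/\sqrt p$. There is $A'\subseteq A$ with $|A'|\ge N/2$ such that
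every row of $\Psi$ indexed by $A'\times A'$ has sum $O(N\beta^{1/3})$.
\end{proposition}

\begin{proof}
By a \emph{curve} we mean a nonisotropic line or a circle $Q(y-o)=t$ with
$t\ne0$. Call it \emph{rich} if it contains more than $\mu=4\sqrt N$ points
of $A$. Two curves share at most two points, so any $i$ rich curves have
between $4i\sqrt N$ and $N+i^2$ incidences with $A$. This is impossible for
$i=\lceil\sqrt N\rceil$. So there are fewer than $\sqrt N$ rich curves, with
at most $2N$ incidences in all.

Call $(y,z)\in A^2$ \emph{good} if $Q(y-z)\ne0$ and no rich curve contains
both points. Let $b(\ell)$ be the number of good pairs with perpendicular
bisector $\ell$. We claim that
\begin{equation}\label{eq:bisector}
 \sum_\ell b(\ell)^2\ll\beta N^2 .
\end{equation}

\paragraph{Bisector energy.}
We count good pairs $(y,z),(y',z')$ such that one reflection $\sigma$ sends
$z$ to $y$ and $z'$ to $y'$. Fix $(y,z)$. The condition $y'_\pm=y_\pm$ is
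equivalent to $z'_\mp=z_\mp$, so it holds for at most
$\min\{M_+,M_-\}\le\sqrt{2N}$ pairs $(y',z')$. The same applies with $y$ and
$z$ exchanged. As $\sqrt N\le\beta$, we may assume that
\[
 t=Q(y-y')=Q(z-z')\ne0,\qquad Q(y'-z)=Q(z'-y)\ne0 .
\]

Fix $t$, and let $n_t$ be the number of pairs in $A^2$ at distance $t$. To such
a pair $\mathbf y=(y,y')$ assign the point
\[
 P(\mathbf y)=(y_+,\alpha,\alpha y_-)\in\mathbb F_{p^2}^3,
 \qquad\alpha=y_+-y'_+\ne0 .
\]
To a pair $\mathbf z=(z,z')$ with $P(\mathbf z)=(Z_1,Z_2,Z_3)$ assign the plane
\[
 \Pi(\mathbf z):\quad t(X_1-Z_1)=Z_3X_2-Z_2X_3 .
\]
Both assignments are injective, and the relation
$P(\mathbf y)\in\Pi(\mathbf z)$ is symmetric. The reflection with axis
$x_+=\theta x_-+c$ is $\sigma(x_+,x_-)=(\theta x_-+c,(x_+-c)/\theta)$, and
\[
 P(\sigma\mathbf z)=\bigl(\theta z_-+c,\ \theta t/Z_2,\ (z_+-c)t/Z_2\bigr).
\]
The right side is an affine bijection from the $(\theta,c)$-plane onto
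$\Pi(\mathbf z)$. Thus $P(\mathbf y)\in\Pi(\mathbf z)$ exactly when the
reverse isometry taking $\mathbf z$ to $\mathbf y$ is a reflection. Collinear
points of $\Pi(\mathbf z)$ correspond to concurrent or parallel axes.

Consider one of the incidences being counted. Suppose that a line in
$\Pi(\mathbf z)$ through $P(\mathbf y)$ contains more than $\mu$ of our points
$P(\sigma_i\mathbf z)$. If the axes of the $\sigma_i$ are parallel, or meet at
a point $o$ with $Q(z-o)\ne0$, then the $\sigma_iz$ are distinct points of a
curve through $y$ and $z$. This is impossible because $(y,z)$ is good. In the same way,
$Q(z'-o)\ne0$ is impossible. Hence $z$ and $z'$ lie on isotropic lines through
$o$, which are different since $t\ne0$. But $\sigma$ exchanges these lines, so
$Q(y'-z)=0$, a contradiction.

Suppose instead that such a line lies in more than $\mu$ planes
$\Pi(\mathbf z_i)$. Then the points $P(\mathbf z_i)$, which include
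$P(\mathbf z)$, are collinear and lie in $\Pi(\mathbf y)$. The same argument
applies with $\mathbf y$ and $\mathbf z$ exchanged. So all our incidences are
of the kind counted in Lemma~\ref{lem:rudnev}. By \eqref{eq:energy},
$\sum_{t\ne0}n_t^2\ll N^4/p$, and in particular $n_t\ll p^2$. Summing
$n_t^{3/2}+\mu n_t$ over $t\ne0$ by Cauchy--Schwarz proves
\eqref{eq:bisector}.

\paragraph{Isosceles triangles.}
We count $(x,y,z)\in A^3$ with $Q(x-y)=Q(x-z)\ne0$, where $x$ is not the centre
of a rich circle. At most $N^2$ triples have $y=z$. In all others
$Q(y-z)\ne0$, since an isotropic line meets a circle at most once. If $y$ and
$z$ lie on a rich curve, then $x$, $y$ and that curve determine $z$. This gives
at most $2N^2$ triples. The rest number at most $\sum_\ell|A\cap\ell|\,b(\ell)$.

In this sum, rich lines contribute at most $2N^2$ because $b(\ell)\le N$.
Lines with $|A\cap\ell|\le C\beta^{1/3}$ contribute at most $C\beta^{1/3}N^2$.
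We have $\beta^{1/3}\ge N/p$ because $N\le p^{5/4}$. So for
$C\beta^{1/3}\le j\le\mu$, Lemma~\ref{lem:ST} gives $O(N^2/j^3)$ lines with
$j\le|A\cap\ell|<2j$. By \eqref{eq:bisector} they contribute
$O(N^2(\beta/j)^{1/2})$. The total number of triples is therefore
$O(N^2\beta^{1/3})$.

By Markov's inequality, $\sum_{t\ne0}\nu_x(t)^2\ll N\beta^{1/3}$ for all $x$ in
a set $A'$ of at least $N/2$ points. The row of $(a,b)$ has sum at most
$\sum_{t\ne0}\nu_a(t)\nu_b(t)+4N$, and Cauchy--Schwarz gives the claim.
\end{proof}

\section{Paths, trees and cycles in the plane}\label{sec:plane}

Let $Z$ be the number of maps from the vertices of $H$ to $A$ for which all
edge lengths are nonzero. Two such maps with the same edge lengths define a
homomorphism from $H$ to the graph of $\Psi$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 |\Delta_Q^H(A)|\ge Z^2/\hom(H,\Psi).
\end{equation}
Fewer than $2p$ points are at distance zero from a given point. For $N\ge2p$,
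this gives $Z\ge N(N-2p)^k$ for a tree and $Z\ge N^k(1-2k/K)$ for a cycle. The
same statements hold for any subset of $A$, with the corresponding principal
submatrix of $\Psi$.

\begin{proposition}\label{prop:paths}
If $K\ge4$, then for an absolute constant $C$ and all $k\ge1$,
\[
 |\Delta_Q(A)|\ge\frac p{1+C\log(2p^2/N)/K},\qquad
 |\Delta_Q^{P_k}(A)|\ge\Bigl(\frac p{1+C(\log p)^2/K}\Bigr)^k .
\]
\end{proposition}

\begin{proof}
We have $\hom(P_k,\Psi)=\langle\Psi^k\one,\one\rangle$. For $k=1$ use
\eqref{eq:energy}. In general, \eqref{eq:gap} bounds this quantity by
$N^2(N^2/p+O(N\log^2p))^k$. Now apply \eqref{eq:CS} and
$(1-2/K)^{-2}=1+O(1/K)$.
\end{proof}

\begin{proposition}\label{prop:trees}
Let $H$ be a tree with $k$ edges and $\lambda$ leaves. Under the hypotheses of
Proposition~\ref{prop:rows},
\[
 |\Delta_Q^H(A)|\ge p^k\,\frac{(1-4/K)^{2k}}{(1+\eta)^k},\qquad\text{where}\quad
 \eta\ll\Bigl(\frac{p^{\gamma(H)}}K\Bigr)^{\frac{2(\lambda+1)}{3\lambda}}\log^2p .
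\]
\end{proposition}

\begin{proof}
Take $A'$ from Proposition~\ref{prop:rows}, and let $\Psi'$ be the restriction
of $\Psi$ to $A'\times A'$. Give this index set the uniform probability
measure. Write $\mathsf P=p|A'|^{-2}\Psi'=\mathsf E+\mathsf D$, where
$\mathsf E$ replaces a function by its mean. By \eqref{eq:gap} and
Proposition~\ref{prop:rows},
\[
 \|\mathsf D\|_{2\to2}\ll K^{-1}\log^2p,\qquad
 \|\mathsf D\|_{1\to1}=\|\mathsf D\|_{\infty\to\infty}\ll p^{1/6}K^{-2/3}.
\]
For $\lambda/(\lambda-1)\le q\le\lambda$, the Riesz--Thorin theorem gives
$\|\mathsf P\|_{q\to q}\le1+\eta$ with
\[
 \eta\ll\bigl(K^{-1}\log^2p\bigr)^{2/\lambda}
 \bigl(p^{1/6}K^{-2/3}\bigr)^{1-2/\lambda}.
\]
Collecting the powers of $p$ and $K$ gives the stated bound for $\eta$.

Root $H$ at a leaf $o$. Define recursively $F_v=\prod_u\mathsf PF_u$, where $u$
runs over the children of $v$. For $v\ne o$, let $l_v$ be the number of leaves
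among $v$ and its descendants, so that $1\le l_v\le\lambda-1$. By H\"older's
inequality,
\[
 \|F_v\|_{\lambda/l_v}\le\prod_u(1+\eta)\|F_u\|_{\lambda/l_u}.
\]
It follows that the mean of $F_o$ is at most $(1+\eta)^k$. Equivalently,
$\hom(H,\Psi')\le|A'|^{2k+2}p^{-k}(1+\eta)^k$. Apply \eqref{eq:CS} to $A'$.
\end{proof}

\begin{proposition}\label{prop:cycles}
Let $H$ be a cycle of length $k\ge4$. Under the hypotheses of
Proposition~\ref{prop:third}, and if $K\ge\log^2p$,
\[
 |\Delta_Q^H(A)|\ge p^k\Bigl(1-O_k\Bigl(\frac{\log^2p}K
 +\frac{p\log^{2k}p}{K^{k-1}}\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:gap}, the largest eigenvalue of $\Psi$ is
$\zeta_1=NK+O(N\log^2p)$, and all others are $O(N\log^2p)$.
Proposition~\ref{prop:third} gives
\[
 \hom(H,\Psi)=\tr\Psi^k\le\zeta_1^k+O_k\bigl((N\log^2p)^{k-3}N^4\log^6p\bigr).
\]
Since $(NK)^k=N^{2k}/p^k$ and $N^{k+1}/(NK)^k=p/K^{k-1}$, the claim follows
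from \eqref{eq:CS}.
\end{proof}

\section{Configurations in even-dimensional quadratic spaces}\label{sec:even}

We return to a nondegenerate form $Q$ on $\Fp^{2m}$ and use the following
extraction theorem.

\begin{lemma}[{\cite[Theorem~1.1]{PSX}}]\label{lem:extraction}
There is a nondegenerate binary form $Q_0$ with the following property. For
every nonempty $E\subseteq\Fp^{2m}$ there are a set $A_0\subseteq\Fp^2$ with
$|A_0|\gg\min\{p^2,|E|/p^{m-1}\}$ and an injection $\iota:A_0\to E$ such that
$Q_0(a-b)=Q(\iota(a)-\iota(b))$ for all $a,b\in A_0$.
\end{lemma}

All pairwise distances are preserved, so
$\Delta_{Q_0}^H(A_0)\subseteq\Delta_Q^H(E)$ for every graph $H$. The form $Q_0$
is the residual plane in the Witt decomposition of $Q$, and it is split exactly
when $Q$ is.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Lemmas~\ref{lem:extraction} and~\ref{lem:regular} give a regular set
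$A\subseteq A_0$ with
\[
 K=|A|/p\gg\frac{|E|}{p^mL_E^{\kappa-1}},\qquad\log(2p^2/|A|)\ll L_E .
\]
Here $A=A_0$ if $Q$ is not split. If $K\ge4$, then both bounds follow from
Proposition~\ref{prop:paths}. This covers the range $|E|\ge Cp^m\log p$. If
$K<4$, then $|E|\ll p^mL_E^{\kappa-1}$. In that range \eqref{eq:old} gives
$|\Delta_Q(E)|\gg|E|/(p^{m-1}L_E^\kappa)$, which implies \eqref{eq:edge} for
large $C$.
\end{proof}

\begin{proof}[Proof of The Main Theorem~\ref{thm:main}]
Write $\gamma=\gamma(H)$. We may assume that $p$ is large, and that
$\gamma+\varepsilon\le1/4$ for a tree and $\gamma+\varepsilon\le1/2$ for a
cycle. Apply Lemma~\ref{lem:extraction} and pass to a subset, so that
$p^{1+\gamma+\varepsilon}\ll|A_0|\le p^{1+\gamma+\varepsilon}$. Apply
Lemma~\ref{lem:regular} first with the signs $+$ and $-$ exchanged, and then as
stated. This gives a regular set $A$ with
\[
 M_+|A_+|\ll|A|\log p,\qquad
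 p^{\gamma+\varepsilon/2}\le K\le p^{\gamma+\varepsilon}.
\]
Proposition~\ref{prop:trees} or Proposition~\ref{prop:cycles} now gives
$|\Delta_Q^H(E)|\ge(1-O_{H,\varepsilon}(p^{-\varepsilon/4}))p^k$.

For optimality, take a totally isotropic subspace $R$ of dimension $m-1$ and
vectors $e_1,e_2$ that give a basis of $R^\perp/R$. For an integer
$1\le L\le p$, put
\[
 E=\{w+ie_1+je_2:w\in R,\ 0\le i,j<L\},\qquad|E|=p^{m-1}L^2 .
\]
Distances in $E$ depend only on differences of the pairs $(i,j)$. If $H$ has $v$
vertices, it follows that $|\Delta_Q^H(E)|\le(2L)^{2(v-1)}$. This is $o(p^k)$
whenever $|E|=o(p^{m-1+k/(v-1)})$. The exponent here is $m$ for a path and
$m+\frac1{k-1}$ for a cycle.
\end{proof}

\end{document}
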